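\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem A}
\newtheorem*{mainthm2}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A noncommutative Jewett-Krieger theorem]{A Jewett-Krieger theorem for the Razak-Jacelon algebra and the Jiang-Su algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every outer action of a countable discrete group on the injective II$_1$ factor leaves invariant a weakly dense copy of the Razak-Jacelon algebra $\W$, and also a weakly dense copy of the Jiang-Su algebra $\Z$. The group is arbitrary, and the action is not perturbed by a cocycle. As an application, we determine for every countable group which outer actions on the injective II$_1$ factor come from $\W$-absorbing actions.
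\end{abstract}
\maketitle

\section*{Introduction}

The theorem of Jewett \cite{Jew} and Krieger \cite{Kr} says that every ergodic automorphism of a nonatomic Lebesgue space is isomorphic to a minimal, uniquely ergodic homeomorphism of the Cantor set (see also \cite{We}). Here we prove a counterpart for the injective II$_1$ factor $\R$.

The Jiang-Su algebra $\Z$ \cite{JS} and the Razak-Jacelon algebra $\W$ \cite{J} are simple, nuclear and monotracial, and their tracial weak closures are isomorphic to $\R$. An action $\alpha$ on either of them therefore extends to an action $\tilde{\alpha}$ on $\R$. Nawata \cite{Na2} proved that an outer $\W$-absorbing action of a finite group on $\W$ is determined by $\tilde{\alpha}$, both up to conjugacy and up to cocycle conjugacy. He also found the range of this invariant, by constructing a model for each admissible value of Jones' invariants \cite{Jones}. For amenable groups, strongly outer $\W$-absorbing actions were treated in \cite{Na1}. Gardella \cite{Ga} has recently classified strongly outer amenable actions of groups with the Haagerup property on unital stably finite classifiable C$^*$-algebras, following the purely infinite case \cite{GS}.

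These works rest on the classification of actions on $\R$ \cite{C1, Jones, Oc}. In particular, one shows that an action on $\R$ has a C$^*$-model by finding a model with the same invariants. This method gives only cocycle conjugacy for infinite amenable groups, and it is not available for non-amenable groups. The difficulty is that the orbit of an element of $\R$ need not generate a nuclear C$^*$-algebra, so it is not clear that a given action preserves any weakly dense nuclear subalgebra. We obtain models without any classification of actions.

\begin{mainthm}
(Theorem \ref{thm:main}.) \ \\
Let $\delta$ be an outer action of a countable discrete group $\Gamma$ on $\R$, and let $A$ be $\W$ or $\Z$. Then $\R$ has a weakly dense $\delta$-invariant C$^*$-subalgebra isomorphic to $A$. Equivalently, there is an action $\alpha$ of $\Gamma$ on $A$ such that $\tilde{\alpha}$ is conjugate to $\delta$.
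\end{mainthm}

To our knowledge this is new even for $\Gamma=\mathbb{Z}$. For non-amenable groups we know of no earlier general result of this kind, even up to cocycle conjugacy. Theorem A gives the range of Nawata's invariant in the strongly outer case for all countable groups.

\begin{mainthm2}
(Corollary \ref{cor:range}.) \ \\
For an outer action $\delta$ of a countable discrete group on $\R$, the following are equivalent: \ \\
(1) $\delta$ is cocycle conjugate to $\delta\otimes\id_{\R}$, \ \\
(2) $\delta$ is cocycle conjugate to $\tilde{\alpha}$ for a $\W$-absorbing action $\alpha$ on $\W$. \ \\
If they hold, then $\delta$ has a model up to cocycle conjugacy on every simple separable nuclear monotracial $\Z$-stable C$^*$-algebra.
\end{mainthm2}

The main step is Theorem \ref{thm:lifting}. It says that, after a small change in the trace norm, finitely many translates of given elements are close \emph{in operator norm} to one finite-dimensional subalgebra. The change creates a defect, and we absorb it by an element whose translates are close to the same subalgebra. In place of F{\o}lner sets we use a local surgery, carried out one colour at a time along a colouring of a Bernoulli shift in the central sequence algebra.

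Several ingredients have known sources. Working along a finite colouring is a standard device in descriptive combinatorics \cite{KST}. The cut-off elements come from \cite{Kas} and \cite{KR}. The absorption of a defect of small trace is modelled on property (SI) of Matui and Sato \cite{MS}. Our building blocks are versions, indexed by the group, of the presentations of dimension drop algebras and Razak blocks by order zero maps in \cite{RW}, \cite{Sa} and \cite{JW}.

Section \ref{sec:pre} fixes notation and prepares tools in ultrapowers. Section \ref{sec:app} proves the approximation theorem. Section \ref{sec:blo} studies the building blocks and constructs approximately equivariant maps between them. The main results are proved in Section \ref{sec:mod}.

\section{Preliminaries}\label{sec:pre}

\subsection{Actions on monotracial C$^*$-algebras}
Throughout, $\Gamma$ is a countable discrete group with identity $\iota$, $\tau$ is the trace of $\R$, and $\delta$ is an action of $\Gamma$ on $\R$ that is \textit{outer}: $\delta_g$ is not inner for $g\neq\iota$. We write $[g=h]$ for $1$ if $g=h$ and for $0$ otherwise. Finite-dimensional subalgebras of unital algebras are assumed to contain the unit.

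A C$^*$-algebra is \textit{monotracial} if it has a unique tracial state and all its densely defined lower semicontinuous traces are bounded. For an action $\alpha$ on such an algebra, $\tilde{\alpha}$ is the extension to the tracial weak closure. Following \cite{Na2}, $\alpha$ is \textit{$\W$-absorbing} if it is cocycle conjugate to an action of the form $\beta\otimes\id_{\W}$.

We recognize $\W$ and $\Z$ by a special case of Robert's classification.

\begin{thm}\label{thm:robert} (\cite[Corollary 6.2.4]{Rob}.) \ \\
Let $A$ be a simple monotracial inductive limit of a sequence of one-dimensional noncommutative CW (NCCW) complexes with trivial $K_1$-groups. If $K_0(A)=0$, then $A\cong\W$. If $A$ is unital and $K_0(A)=\mathbb{Z}[1_A]$, and $A\neq\mathbb{C}$, then $A\cong\Z$.
\end{thm}

\subsection{Ultrapowers and order zero maps}
Fix a free ultrafilter $\omega$ on $\mathbb{N}$, and write $\prod_\omega B_n$ for the \emph{norm} ultraproduct of C$^*$-algebras $B_n$. Put $Q:=\prod_\omega\R$. We denote the induced trace and action on $Q$ again by $\tau$ and $\delta$, and set
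$$
J:=\{y\in Q\;|\;\|y\|_2=0\}.
$$
Let $\varrho:Q\to Q/J=\R^\omega$ be the quotient map. We view $\R$ as a subalgebra of both $Q$ and $\R^\omega$. Fix an increasing sequence of matrix subfactors $U_n$ generating $\R$, and put $Q_0:=\prod_\omega U_n\subset Q$. Then $\varrho(Q_0)$ is a II$_1$ factor containing $\R$.

Matrix units can be lifted in all these quotients. Hence a finite-dimensional subalgebra of $Q$ is an ultraproduct of finite-dimensional subalgebras of $\R$. Also, a finite-dimensional subalgebra of $\R^\omega$ (resp.\ of $\R$) is the image under $\varrho$ of a finite-dimensional subalgebra of $Q$ (resp.\ of $Q_0$).

All order zero maps are completely positive and contractive. By \cite{WZ}, an order zero map $\psi$ on a unital C$^*$-algebra $D$ corresponds to a homomorphism $\hat{\psi}$ on $C_0((0,1],D)$ with $\hat{\psi}(t\mapsto td)=\psi(d)$. In particular, $\psi(1)$ commutes with $\psi(D)$ and $\psi(d)\psi(d')=\psi(dd')\psi(1)$.

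We use the following continuous functions on $[0,1]$:
$$
f_1(t):=\min\{4t^2,1\},\quad f_2(t):=\max\{2t-1,0\},\quad f_3(t):=\Big(\frac{1-f_2(t)}{1-t}\Big)^{1/2}.
$$
They satisfy $f_1f_2=f_2$ and $\|f_3\|=\sqrt{2}$.

\subsection{Bernoulli shifts in central sequence algebras}
Let $\Omega$ be the free part of the shift $\Gamma\curvearrowright\mathbb{T}^\Gamma$. It is conull for the Haar measure.

\begin{lem}\label{lem:bernoulli}
For any separable $E\subset\R^\omega$, there is an equivariant trace preserving embedding $L^\infty(\Omega)\subset\R^\omega\cap(\R\cup E)'$ such that $\tau(fy)=\tau(f)\tau(y)$ for $f\in L^\infty(\Omega)$ and $y\in\R\cup E$.
\end{lem}
\begin{proof}
For $g\neq\iota$, the automorphism $\delta_g$ of the II$_1$ factor $\R_\omega:=\R^\omega\cap\R'$ is properly outer by \cite[Theorem 3.2]{C2} and \cite[Proposition 2.1.2]{C1}. By \cite[Theorem 1.2.1]{C1}, every nonzero projection in $\R_\omega$ then dominates a nonzero projection $e$ with $\|e\delta_g(e)\|$ as small as we wish.

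Let $S\subset\Gamma$ be finite and $\ep>0$. Choose a projection $e\in\R_\omega$ with $0<c:=\tau(e)<\ep$ and $\|\delta_g(e)\delta_h(e)\|<\ep$ for distinct $g,h\in S$. Let $v$ be the sum of $1-e$ and a Haar unitary of $e\R_\omega e$. Consider a word $w$ of length $\ell$ in the elements $\delta_g(v)^{\pm1}$, $g\in S$, and let $\nu$ be the number of $g$ whose exponent sum is nonzero. Write each factor as $1+\delta_g(v^{\pm1}-1)$ and expand. A term involving two different $g$ has trace at most $2^\ell\ep c$ in modulus. Therefore
$$
\tau(w)=1-c(\nu+O(\ep)),
$$
where the implied constant depends only on $\ell$.

Represent $v$ by unitaries $v_n$, and put $m:=\lceil c^{-1}\ep^{-1/2}\rceil$. The sequence $(v_n)_n$ is central and $\R$ is a factor. So the trace of the same word, formed with $v_{n_1}\cdots v_{n_m}$ in place of $v$, tends to $\tau(w)^m$ as $n_m,\dots,n_1$ tend successively to $\omega$. In this limit the word also commutes with, and is independent of, each element of $\R$. As $\ep\to0$, the number $\tau(w)^m$ tends to $1$ if $\nu=0$ and to $0$ otherwise.

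A diagonal argument now gives a unitary in $\R^\omega$ whose translates are commuting independent Haar unitaries, and generate an algebra that commutes with and is independent of $\R\cup E$. This algebra is the required copy of $L^\infty(\Omega)$.
\end{proof}

\subsection{Cutting systems}
Let $E\subset Q$ be a separable unital C$^*$-subalgebra. A \textit{cut-off} for $E$ is a positive contraction $k\in Q\cap E'$ with $1-k\in J$ and $k(E\cap J)=0$. It satisfies
\begin{equation}\label{eq:cut}
\|f(k)y\|\leq\|f\|\,\|\varrho(y)\|\qquad(f\in C_0(0,1],\ y\in E).
\end{equation}
A diagonal argument applied to a quasicentral approximate unit of $E\cap J$ produces a cut-off, which lies in $Q_0$ if $E\subset Q_0$. If $E$ is $\delta$-invariant, the approximate unit can be chosen asymptotically invariant \cite[Lemma 1.4]{Kas}. Thus every $E$ has a $\delta$-fixed cut-off. No amenability is needed here.

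\begin{lem}\label{lem:fresh}
Let $E\subset Q$ be a separable unital C$^*$-subalgebra and $h\in J$ a positive contraction. Consider the relations
$$
w_x^*yw_{x'}=[x=x']\,\tau(y)h\qquad(y\in E,\ x,x'\in\Gamma).
$$
(1) If $E\subset Q_0$ and $h\in Q_0$, they have a solution in $Q_0$. \ \\
(2) If $h$ is $\delta$-fixed, they have a solution in $Q$ of the form $w_x=\delta_x(w)$.
\end{lem}
\begin{proof}
(2) We may assume that $E$ is invariant. Fix a finite set $H$ of contractions in $E$, a finite set $S\subset\Gamma\setminus\{\iota\}$ and $\ep>0$. By a diagonal argument, it suffices to find a contraction $w$ with $\|w^*yw-\tau(y)h\|\leq5\ep$ and $w^*y\delta_g(w)=0$ for $y\in H$, $g\in S$.

The trace of a II$_1$ factor is a weak$^*$ limit of pure states by Glimm's lemma, so it can be excised \cite[Proposition 2.3]{AAP}. Passing to a spectral projection, we get a nonzero projection $\bar{q}\in\R^\omega$ with $\|\bar{q}(\varrho(y)-\tau(y))\bar{q}\|<\ep$ for $y\in H$. Apply Lemma \ref{lem:bernoulli} to the invariant algebra generated by $\varrho(E)$ and $\bar{q}$. Multiplying $\bar{q}$ by a nonzero projection of $L^\infty(\Omega)$ that is orthogonal to its $S$-translates, we may also assume $\bar{q}\varrho(y)\delta_g(\bar{q})=0$ for $y\in H$, $g\in S$.

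Lift $\bar{q}$ to a positive contraction $\hat{q}\in Q$. Take a $\delta$-fixed cut-off $k$ for the invariant algebra generated by $E$ and $\hat{q}$, and represent $b:=k\hat{q}$ by positive contractions $b_n$. Put $q:=(1_{[1/2,1]}(b_n))_n$. Then $\varrho(q)=\bar{q}$, and $q=br$ for some $r$ with $\|r\|\leq2$. By \eqref{eq:cut},
$$
\|q(y-\tau(y))q\|<4\ep,\qquad qy\delta_g(q)=0\qquad(y\in H,\ g\in S).
$$
Represent $h$ by positive contractions $h_n$ and put $p:=(1_{[\ep,1]}(h_n))_n$. Since $\tau(p)=0<\tau(q)$, comparison in each coordinate gives $s\in Q$ with $s^*s=p$ and $ss^*\leq q$. Take $w:=sh^{1/2}$.

(1) Argue in the same way in $Q_0$ and $\varrho(Q_0)$, ignoring the action. In the last step, any finite number of partial isometries $s$ can be chosen with mutually orthogonal ranges.
\end{proof}

\begin{Def}
A \textit{cutting system} for $E$ consists of a cut-off $k$ for $E$ and elements $w_x\in Q$, $x\in\Gamma$, such that
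$$
w_x^*yw_{x'}=[x=x']\,\tau(y)(1-k)\qquad(y\in C^*(E,k),\ x,x'\in\Gamma).
$$
It is \textit{equivariant} if $k$ is $\delta$-fixed and $w_x=\delta_x(w_\iota)$.
\end{Def}

By Lemma \ref{lem:fresh}, every $E$ has an equivariant cutting system, and every $E\subset Q_0$ has a cutting system in $Q_0$. Any cutting system satisfies
\begin{equation}\label{eq:w}
w_x\in J,\qquad kw_x=w_x,\qquad\|yw_x\|\leq\|y\|_2\quad(y\in C^*(E,k)).
\end{equation}

\begin{lem}\label{lem:fd}
Let $(k,(w_x)_x)$ be a cutting system for $E$, and let $F\subset E$ be finite-dimensional. Every finite subset of $C^*(F,k,\{w_x\}_{x\in\Gamma})$ is arbitrarily close in norm to a finite-dimensional subalgebra of $Q$.
\end{lem}
\begin{proof}
It suffices to approximate $F$, $k$ and finitely many $w_x$. Write $F=\prod_\omega F_n$. By averaging over the unitary group of $F_n$, represent $k$ by positive contractions $k_n\in F_n'$. Partition $[0,1-\ep]$ into finitely many intervals of length at most $\ep$. The corresponding spectral projections of the $k_n$, together with $1$, span a finite-dimensional abelian algebra $C\subset Q\cap F'$ with $\dist(k,C)\leq\ep$.

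Put $q:=(1_{[0,1-\ep]}(k_n))_n\in C$ and $v_x:=w_xq(1-k)^{-1/2}$, where the inverse is taken in $qQq$. Then $v_x=v_xq$ and $\dist(w_x,v_xC)\leq2\ep^{1/2}$. For $y\in F$ we have $v_x^*yv_{x'}\in\mathbb{C}q$, and $qyv_x=0$ because $(1-k)w_x=0$. The same relations hold for $y$ in $F_1:=C^*(F,C)=qF_1\oplus(1-q)F$. In particular $v_xF_1v_{x'}=0$. So the span of
$$
F_1,\quad F_1v_xF_1,\quad F_1v_x^*F_1,\quad F_1v_xF_1v_{x'}^*F_1,
$$
with $x,x'$ in a finite set, is a finite-dimensional $*$-algebra.
\end{proof}

\begin{lem}\label{lem:full}
Let $D\subset\R$ be a separable unital invariant C$^*$-subalgebra, and let $p_1,\dots,p_l\in D$ be nonzero projections. There is a $\delta$-fixed cut-off $k$ for $D$ with $f(k)p_j\neq0$ for all $j$ and all nonzero $f\in C[0,1]$.
\end{lem}
\begin{proof}
Let $S\subset\Gamma$ be a finite symmetric set containing $\iota$, and let $L\in\mathbb{N}$. Define $\lambda(x):=\max\{0,1-|x|/L\}$ on the subgroup generated by $S$, where $|x|$ is the word length, and $\lambda:=0$ elsewhere. Choose $b_0\in L^\infty(\Omega)$ with spectrum $[0,1]$ whose support has very small measure and has disjoint $S^{L+1}$-translates. Then $b:=\sum_x\lambda(x)\delta_x(b_0)$ has spectrum $[0,1]$, and
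$$
\tau(b)\leq1/L,\qquad\|\delta_g(b)-b\|\leq1/L\quad(g\in S).
$$
Regard $b$ as an element of $\R^\omega\cap\R'$ by Lemma \ref{lem:bernoulli}. By independence, $\|f(b)p_j\|=\|f\|$.

Multiply a positive contractive lift of $b$ by a $\delta$-fixed cut-off for the invariant algebra generated by this lift and $D$. By \eqref{eq:cut}, the result lies in $Q\cap D'$ and satisfies the same three estimates. A diagonal argument gives a $\delta$-fixed positive contraction $b'\in J\cap D'$ with $\|f(b')p_j\|=\|f\|$ for all $f$. Since $D\cap J=0$, we can take $k:=1-b'$.
\end{proof}

\section{Finite-dimensional approximation of orbits}\label{sec:app}

\begin{Def}
Let $D\subset\R$ be a separable unital invariant C$^*$-subalgebra. A \textit{lifting pair} for $D$ consists of an equivariant order zero map $\varphi:D\to Q$ and an element $z\in J$ such that
$$
\varphi(d)-d\in J,\qquad\varphi(1)z=z,\qquad\delta_g(z)^*\varphi(d)\delta_h(z)=[g=h]\,\tau(d)(1-\varphi(1))
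$$
for all $d\in D$ and $g,h\in\Gamma$.
\end{Def}

An equivariant cutting system for $D$ gives the lifting pair $(d\mapsto kd,\ w_\iota)$. The aim of this section is to find a lifting pair with finite-dimensional coordinates.

\begin{thm}\label{thm:lifting}
For every separable unital invariant C$^*$-subalgebra $D\subset\R$, there are a lifting pair $(\varphi,z)$ and finite-dimensional subalgebras $G_n\subset\R$ such that $\prod_\omega G_n$ contains $\varphi(D)$ and $\delta_g(z)$ for all $g\in\Gamma$.
\end{thm}

We first prove a finite version, for which we fix the following data. Let $r\in\mathbb{N}$, and let $S\subset\Gamma$ be a finite symmetric set containing $\iota$. Let $\mathfrak{F}_{r,S}$ be the universal unital C$^*$-algebra generated by self-adjoint contractions $\mathsf{a}_{i,s}$, $1\leq i\leq r$, $s\in S$. Fix a positive contraction $u\in\mathfrak{F}_{r,S}$, a finite set $P\ni1$ of contractions in $\mathfrak{F}_{r,S}$, and numbers $\lambda_p$ with $|\lambda_p|\leq1$ for $p\in P$.

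A \textit{configuration} in $\R$, $Q$ or $\R^\omega$ is a family $c=(a_x,z_x)_{x\in\Gamma}$, where $a_x$ is an $r$-tuple of self-adjoint contractions and $z_x$ is a single element. Operations and estimates on tuples are understood coordinatewise. For $p\in\mathfrak{F}_{r,S}$, let $p_x$ be the image of $p$ under the homomorphism sending $(\mathsf{a}_{i,s})_i$ to $a_{xs}$. For a configuration called $c'$ we write $p'_x$.

We call $c$ \textit{$\eta$-admissible} if, for all $x\in\Gamma$, $s\in S$ and $p\in P$,
\begin{gather}
\|z_x^*p_xz_{xs}-[s=\iota]\,\lambda_pu_x\|<\eta,\label{eq:adm}\\
|\tau(p_x)-\lambda_p|<\eta,\qquad\|z_x\|_2<\eta.\label{eq:adm2}
\end{gather}
The \textit{window} of $x$ consists of the entries $a_y$ for $y\in xS^2$ and $z_y$ for $y\in xS$. We call $x$ \textit{$\eta$-good} for $c$ if there is a finite-dimensional subalgebra at norm distance less than $\eta$ from every entry in the window of $x$.

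The next lemma allows us to cut off any set of the entries $a_x$ and then to restore \eqref{eq:adm}. Let $c$ be a configuration in a separable unital $E\subset Q$, and let $(k,(w_x)_x)$ be a cutting system for $E$. Given $Y,Z\subset\Gamma$ with $YS\subset Z$, define the \textit{$(Y,Z)$-repair} $c'$ of $c$ by
\begin{align*}
a'_x&:=f_1(k)a_x&&(x\in Y),\\
z'_x&:=f_2(k)^{1/2}z_x+w_xf_3(k)(u'_x)^{1/2}&&(x\in Z).
\end{align*}
We say that these entries are \textit{cut}. All other entries are left unchanged.

\begin{lem}\label{lem:repair}
We have $\varrho(c')=\varrho(c)$, and the following hold. \ \\
(1) Suppose that $\varrho(c)$ is $\eta$-admissible. If $x\in Z$ or $xs\in Z$, then $c'$ satisfies \eqref{eq:adm} at $(x,s)$ with $5\eta$ in place of $\eta$. Otherwise the left side of \eqref{eq:adm} is the same for $c$ and $c'$. \ \\
(2) Let $F\subset E$ be finite-dimensional. Suppose that each entry $b$ of $c$ in the window of $x$ satisfies $\dist(b,F)<\eta$, or is cut and satisfies $\dist(\varrho(b),\varrho(F))<\eta$. Then $x$ is $\eta^+$-good for $c'$. Here $\eta^+\geq\eta$ depends only on $\eta$ and $u$, and tends to $0$ with $\eta$.
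\end{lem}
\begin{proof}
The first assertion holds because $1-k$ and $w_x$ lie in $J$.

(1) The element $k$ is central in $C^*(E,k)$, and $f_2(k)^{1/2}(a'_y-a_y)=0$ for all $y$. Hence
$$
f_2(k)^{1/2}p'_x=f_2(k)^{1/2}p_x\qquad(p\in\mathfrak{F}_{r,S}).
$$
Expand $(z'_x)^*p'_xz'_{xs}$. There are at most two terms containing exactly one factor $w$ or $w^*$. By \eqref{eq:w} and \eqref{eq:adm2}, each has norm less than $\sqrt{2}\eta$.

Suppose that $s\neq\iota$ and that $x$ or $xs$ is in $Z$. The term with two factors $w$, if present, vanishes. The term with none is $z_x^*p_xz_{xs}$ multiplied by $f_2(k)$ or $f_2(k)^{1/2}$, and has norm less than $\eta$ by \eqref{eq:cut}.

Suppose that $s=\iota$ and $x\in Z$. The terms with zero or two factors $w$ add up to
$$
f_2(k)z_x^*p_xz_x+\tau(p_x)(1-f_2(k))u'_x.
$$
By \eqref{eq:cut}, the first summand is within $\eta$ of $\lambda_pf_2(k)u_x=\lambda_pf_2(k)u'_x$. The second is within $\eta$ of $\lambda_p(1-f_2(k))u'_x$. The total error is at most $(2+2\sqrt{2})\eta<5\eta$.

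Finally, if $x\notin Z$, then $xS\cap Y=\emptyset$ and so $p'_x=p_x$ for all $p$. This gives the last statement.

(2) By \eqref{eq:cut}, each $a'_y$ with $y\in xS^2$ is within $\eta$ of $C^*(F,k)$, hence within $2\eta$ of self-adjoint contractions in this algebra. Approximating $u^{1/2}$ by a polynomial in the generators shows that $(u'_y)^{1/2}$ is close to $C^*(F,k)$ for $y\in xS$, with an error that depends only on $\eta$ and $u$ and tends to $0$ with $\eta$. Therefore $z'_y$ is similarly close to $C^*(F,k,w_y)$. Now apply Lemma \ref{lem:fd}.
\end{proof}

It is essential that $\eta^+$ does not depend on the dimension of $F$. This lets us make one site good while keeping all other good sites good.

\begin{lem}\label{lem:surgery}
For every $\ep>0$ there is $\eta\in(0,\ep)$ with the following property. For any $\eta$-admissible configuration $c$ in $\R$, there is an $\ep$-admissible configuration $c'$ in $\R$ such that \ \\
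(i) $c'=c$ outside $S^7$, and corresponding entries differ by less than $\ep$ in $\|\cdot\|_2$, \ \\
(ii) $\iota$ is $\ep$-good for $c'$, \ \\
(iii) every $x$ that is $\eta$-good for $c$ is $\ep$-good for $c'$.
\end{lem}
\begin{proof}
Choose $\eta$ with $5\eta<\ep$ and $(\eta^+)^+<\ep$. For each $\eta$-good $x$, fix a finite-dimensional algebra $F_x\subset\R$ witnessing this.

Step 1. Lift $c$ to a configuration in $Q_0$, and lift each $F_x$ to a finite-dimensional subalgebra of $Q_0$. Take a cutting system in $Q_0$ for the algebra generated by all these lifts. Let $c^0$ be the $(\Gamma,\Gamma)$-repair of the lifted configuration. By Lemma \ref{lem:repair}, $c^0$ is a $5\eta$-admissible configuration with entries in $Q_0$, and $\varrho(c^0)=c$. Moreover, each $x$ that is $\eta$-good for $c$ is $\eta^+$-good for $c^0$, with some witness $F_x^0\subset Q$.

Step 2. Let $c^1$ be the configuration in $Q$ that equals $c^0$ on $S^2$ and $c$ elsewhere. Then $\varrho(c^1)=c$. Take a cutting system for the algebra generated by $c$, $c^0$ and all $F_x$ and $F^0_x$. Let $c'$ be the $(Y,Z)$-repair of $c^1$, where
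$$
Y:=S^6\setminus S^2,\qquad Z:=S^7\setminus S.
$$
If $x\notin Z$, then $xS$ is contained in $S^2$ or is disjoint from it, so $c^1$ agrees on $xS$ with $c^0$ or with $c$. Hence $c'$ is $5\eta$-admissible by Lemma \ref{lem:repair}(1).

Let $x$ be $\eta$-good for $c$. If $xS^2$ is disjoint from $S^2$, apply Lemma \ref{lem:repair}(2) with $F_x$. Otherwise $xS^2\setminus S^2\subset Y\subset Z$. Then each entry of $c^1$ in the window of $x$ equals the corresponding entry of $c^0$, or is cut and agrees with it modulo $J$. So we can apply Lemma \ref{lem:repair}(2) with $F_x^0$. In both cases $x$ is $(\eta^+)^+$-good for $c'$.

Step 3. The window of $\iota$ in $c'$ is the same as in $c^0$, so its entries have representatives with $n$th coordinate in $U_n$. Choose such representatives, and choose representatives of the other entries on $S^7$, using self-adjoint contractions for the $a'_x$. Outside $S^7$ we have $c'=c$. Only finitely many windows meet $S^7$. Hence, for $\omega$-almost every $n$, the $n$th coordinate of $c'$ has all the required properties.
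\end{proof}

We now carry out this surgery equivariantly.

\begin{pro}\label{pro:finite}
Let $a$ be an $r$-tuple of self-adjoint contractions in $\R$. Assume that the configuration $(\delta_x(a),0)_x$ satisfies $u_\iota=0$ and $\tau(p_\iota)=\lambda_p$ for $p\in P$. For every $\ep>0$, there is an $\ep$-admissible configuration in $\R$ of the form $(\delta_x(a'),\delta_x(z))_x$ for which $\iota$ is $\ep$-good and $\|a'-a\|_2<\ep$.
\end{pro}
\begin{proof}
Step 1. A Borel graph of bounded degree has a finite Borel colouring \cite[Proposition 4.6]{KST}. So there is a Borel partition $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_N$ such that, for each $j$, the sets $x\Omega_j$, $x\in S^{11}$, are pairwise disjoint. Let $\eta>0$. Choose $\eta_N:=\eta/N$, and then $\eta_{N-1},\dots,\eta_0$, so that Lemma \ref{lem:surgery} holds with $(\eta_j,\eta_{j-1})$ in place of $(\ep,\eta)$.

Let $f$ be a measurable function on $\Omega$ with finitely many values, each consisting of an $r$-tuple of self-adjoint contractions in $\R$ and one further element of $\R$. It defines configurations
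$$
c_\xi(x):=\delta_x(f(x^{-1}\xi))\qquad(\xi\in\Omega,\ x\in\Gamma),
$$
which satisfy $c_{g\xi}(gx)=\delta_g(c_\xi(x))$. We construct such functions $f^{(0)},\dots,f^{(N)}$ with two properties: for $f^{(j)}$, every $c_\xi$ is $\eta_j$-admissible, and $\iota$ is $\eta_j$-good for $c_\xi$ whenever $\xi\in\Omega_1\cup\dots\cup\Omega_j$.

Let $f^{(0)}$ be the constant function $(a,0)$. Given $f^{(j-1)}$, apply Lemma \ref{lem:surgery} to $c_\xi$ for $\xi\in\Omega_j$, obtaining $c'_\xi$. A window that meets $S^7$ is contained in $S^{11}$. So the new entries may be chosen to depend only on $c_\xi|_{S^{11}}$, which is a measurable function of $\xi$ with finitely many values. Put
$$
f^{(j)}(x^{-1}\xi):=\delta_x^{-1}(c'_\xi(x))\qquad(\xi\in\Omega_j,\ x\in S^7),
$$
and $f^{(j)}:=f^{(j-1)}$ outside $S^7\Omega_j$.

Consider the window of $\iota$ in the new configuration at a point $\xi'$. If $\xi'\notin S^9\Omega_j$, it has not changed. If $\xi'=x^{-1}\xi$ with $x\in S^9$ and $\xi\in\Omega_j$, then by the disjointness of the $S^{11}$-translates of $\Omega_j$ it is the image under $\delta_x^{-1}$ of the window of $x$ in $c'_\xi$. Hence $f^{(j)}$ has both properties.

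For $f^{(N)}$, all $c_\xi$ are $\eta$-admissible and $\iota$ is $\eta$-good for all of them. Every value of $f^{(N)}$ is within $\eta$ of $(a,0)$ in $\|\cdot\|_2$.

Step 2. By Lemma \ref{lem:bernoulli}, the map $\sum_i1_{B_i}\otimes y_i\mapsto\sum_i1_{B_i}y_i$ is an equivariant, trace preserving, contractive $*$-homomorphism from the simple $\R$-valued functions on $\Omega$ to $\R^\omega$. Let $\bar{f}$ be the image of $f^{(N)}$. Then $(\delta_x(\bar{f}))_x$ is an $\eta$-admissible configuration in $\R^\omega$. The site $\iota$ is $\eta$-good for it: take a finite partition $(B_i)_i$ of $\Omega$ on whose members the window of $\iota$ is constant, with witnesses $F_i$, and use $\sum_i1_{B_i}F_i$.

Lift this algebra to a finite-dimensional subalgebra of $Q$, and lift $\bar{f}$ to $\hat{f}$. Form the $(\Gamma,\Gamma)$-repair of $(\delta_x(\hat{f}))_x$, using an equivariant cutting system for the invariant algebra generated by these lifts. The result has the form $(\delta_x(a'),\delta_x(z))_x$. By Lemma \ref{lem:repair}, it is $5\eta$-admissible, $\iota$ is $\eta^+$-good, and $\|a'-a\|_2\leq\eta$. For configurations of this form it suffices to check the conditions at $\iota$. So, if $\eta$ is small enough, $\omega$-almost every coordinate of $(a',z)$ works.
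\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
Let $\mathfrak{F}$ be the universal unital C$^*$-algebra generated by self-adjoint contractions $\mathsf{a}_{i,g}$, $i\in\mathbb{N}$, $g\in\Gamma$, with $\Gamma$ acting by left translation on the second index. It is the closure of the union of the algebras $\mathfrak{F}_{r,S}$. Choose self-adjoint contractions $a_i$ generating $D$, and let $\pi:\mathfrak{F}\to D$ be the equivariant surjection with $\pi(\mathsf{a}_{i,g})=\delta_g(a_i)$.

By \cite[Lemma 1.4]{Kas}, $\ker\pi$ has an approximate unit $(u_n)_n$ of positive contractions that is asymptotically central in $\mathfrak{F}$ and asymptotically invariant. We may assume that $u_n\in\mathfrak{F}_{r_n,S_n}$, where $r_n\nearrow\infty$ and $S_n\nearrow\Gamma$. Indeed, replace $u_n$ by $(u'-1/n)_+\in\ker\pi$, where $u'$ is a positive contraction in such a subalgebra within $1/n$ of $u_n$. Choose increasing finite sets $P_n\subset\mathfrak{F}_{r_n,S_n}$ of contractions, containing $1$ and $u_n$, whose union is dense in the unit ball of $\mathfrak{F}$.

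Apply Proposition \ref{pro:finite} to $(a_i)_{i\leq r_n}$, $S_n$, $u_n$, $P_n$ and $\lambda_p:=\tau(\pi(p))$, with a sufficiently small $\ep$. Keeping $a_i$ unchanged for $i>r_n$, we obtain an equivariant homomorphism $\pi_n:\mathfrak{F}\to\R$, an element $z_n\in\R$ and a finite-dimensional $G_n\subset\R$ such that, for $p\in P_n$ and $g\in S_n$, each of
\begin{gather*}
\|\pi_n(p)-\pi(p)\|_2,\qquad\dist(\pi_n(p),G_n),\qquad\dist(\delta_g(z_n),G_n),\\
\|z_n^*\pi_n(p)\delta_g(z_n)-[g=\iota]\,\tau(\pi(p))\pi_n(u_n)\|
\end{gather*}
is less than $1/n$. Taking $p=1$ shows that $(z_n)_n$ is bounded. Put
$$
\pi_\omega:=(\pi_n)_n:\mathfrak{F}\to Q,\qquad z:=(z_n)_n,\qquad k:=1-(\pi_n(u_n))_n.
$$
Then $\pi_\omega(\mathfrak{F})$, $k$ and all $\delta_g(z)$ lie in $\prod_\omega G_n$. Also $\varrho\circ\pi_\omega=\pi$ and $1-k\in J$. By the choice of $(u_n)_n$, the element $k$ is $\delta$-fixed, commutes with $\pi_\omega(\mathfrak{F})$ and annihilates $\pi_\omega(\ker\pi)$. Therefore $\varphi(\pi(p)):=k\pi_\omega(p)$ defines an equivariant order zero map on $D$ with $\varphi(d)-d\in J$.

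The last estimate with $p=u_n$ gives $z^*(1-k)z=0$, so $kz=z$. For fixed $p$ it gives $z^*\pi_\omega(p)\delta_g(z)=[g=\iota]\,\tau(\pi(p))(1-k)$. In particular $z\in J$. Applying $\delta$ to these relations shows that $(\varphi,z)$ is a lifting pair.
\end{proof}

\section{Building blocks}\label{sec:blo}

We treat two cases together:
$$
\chi(t):=1-t\quad\text{(the unital case)},\qquad\chi(t):=t(1-t)\quad\text{(the nonunital case)}.
$$
They will lead to $\Z$ and $\W$ respectively. Let $D\subset\R$ be a unital C$^*$-subalgebra and $S\subset\Gamma$ a nonempty set. Let $T(D,S)$ be the universal C$^*$-algebra (unital in the unital case) generated by the range of an order zero map $\psi$ on $D$ and by elements $v_g$, $g\in S$, subject to
\begin{equation}\label{eq:rel}
\psi(1)v_g=v_g,\qquad v_g^*\psi(d)v_h=[g=h]\,\tau(d)\chi(\psi(1)).
\end{equation}
Put $\mathcal{T}:=T(\R,\Gamma)$. It has an action $\beta$ and an equivariant homomorphism $\ev:\mathcal{T}\to\R$, given by
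$$
\beta_g(\psi(d))=\psi(\delta_g(d)),\quad\beta_g(v_h)=v_{gh},\quad\ev(\psi(d))=d,\quad\ev(v_h)=0.
$$
Whenever $\beta$ or $\ev$ occurs in a formula involving elements of $T(D,S)$, these elements are first mapped to $\mathcal{T}$ in the canonical way.

A \textit{block} is an algebra $T(F,S)$ with $F$ finite-dimensional and $S$ finite. Its \textit{size} is $|S|\dim F$.

\begin{lem}\label{lem:block}
Let $T=T(F,S)$ be a block of size $m$. \ \\
(1) $T$ is a one-dimensional NCCW complex with $K_1(T)=0$. We have $K_0(T)=\mathbb{Z}[1]$ in the unital case and $K_0(T)=0$ in the nonunital case. \ \\
(2) Every nonzero ideal of $T$ contains $\hat{\psi}(f\otimes p)$ for some nonzero $f\in C_0(0,1)$ and some minimal central projection $p$ of $F$. \ \\
(3) Every densely defined lower semicontinuous trace $\sigma$ on $T$ is bounded, and $\|\sigma\|\leq(1+1/m)\,\sigma(1_{\{1\}}(\psi(1)))$.
\end{lem}
\begin{proof}
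Put $k:=\psi(1)$. Let $s_1,\dots,s_m$ be the elements $\psi(d)v_g$, where $d$ runs over an orthonormal basis of $L^2(F,\tau)$ and $g\in S$. Then
$$
ks_i=s_i,\qquad s_i^*s_j=[i=j]\,\chi(k),\qquad s_is_j=0.
$$
Left multiplication by $\psi(d)$ acts on the span of the $s_i$ as $d$ acts on $L^2(F,\tau)\otimes\ell^2(S)$. It follows that $\chi(k)+\sum_is_is_i^*$ is central in $T$.

(1) Let $K:=\mathbb{C}\xi_0\oplus(L^2(F,\tau)\otimes\ell^2(S))$, let $e_0$ be the projection onto $\mathbb{C}\xi_0$, and let $L(d)$ be left multiplication by $d$ on the second summand, extended by zero. Let $e_g\in B(K)$ be the rank one partial isometry sending $\xi_0$ to the tensor product of $1\in F$ and the $g$th basis vector. Define $\Lambda:T\to C([0,1],B(K)\otimes F)$ by
$$
\Lambda(\psi(d))(t):=te_0\otimes d+L(d)\otimes1,\qquad\Lambda(v_g)(t):=\chi(t)^{1/2}e_g\otimes1.
$$
Its range lies in the NCCW complex $B$ of all functions $b$ such that, for some $d\in F$,
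$$
b(1)=e_0\otimes d+L(d)\otimes1,\qquad
\begin{cases}b(0)\in B(K)\otimes1&\text{in the unital case},\\ b(0)=L(d)\otimes1&\text{in the nonunital case}.\end{cases}
$$
We claim that $\Lambda$ is an isomorphism onto $B$. Consider a nondegenerate representation of $T$ in which the central element above is a scalar $\gamma$.

If $\gamma=0$, then $v_g=0$ and $k=1$. We then have a representation of $F$, which factors through evaluation at $1$.

If $\gamma>0$, then $\chi(k)/\gamma$ is the projection onto a subspace $H_0$. The $\gamma^{-1/2}s_i$ map $H_0$ isometrically onto mutually orthogonal subspaces with sum $H_0^\perp$. So the representation is determined by $\psi|_{H_0}$, and it is irreducible exactly when $\psi(F)|_{H_0}$ has trivial commutant. In that case $\psi|_{H_0}$ is $t$ times an irreducible representation of $F$ with $0<t<1$, or, in the unital case only, it is zero on a one-dimensional space.

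Thus the irreducible representations of $T$ are exactly the compositions of $\Lambda$ with those of $B$, and inequivalent representations of $B$ remain inequivalent. Hence $\Lambda$ is injective. It is surjective by the Stone-Weierstrass theorem for type I C$^*$-algebras \cite[11.1.6]{Dix}.

The groups $K_0(B)$ and $K_1(B)$ are the kernel and cokernel of the difference of the maps induced by the two endpoint embeddings. Let $\ell:K_0(F)\to\mathbb{Z}$ be induced by $L$. In the nonunital case the difference is the identity of $K_0(F)$. In the unital case it is
$$
K_0(F)\oplus\mathbb{Z}\ni(x,n)\mapsto x+(\ell(x)-n)[1_F]\in K_0(F).
$$
This map is surjective, and its kernel is generated by $([1_F],m+1)=[1_B]$.

(2) The ideal $C_0((0,1),B(K)\otimes F)$ is essential in $B$, and $\Lambda(\hat{\psi}(f\otimes p))(t)=f(t)e_0\otimes p$.

(3) Work in the von Neumann algebra of $\sigma$. Put $q:=1_{\{1\}}(k)$, and let $q'$ be the support of $\chi(k)$. Then $q+q'=1$; in the nonunital case this holds because $k$ is strictly positive. The polar decompositions of the $s_i$ give $m\sigma(q')\leq\sigma(q)$. Finally $\sigma(q)\leq\sigma(f_2(k))<\infty$, since $f_2(k)$ belongs to the Pedersen ideal.
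\end{proof}

\begin{lem}\label{lem:enlarge}
Let $G\subset\R$ be finite-dimensional and $\ep>0$. There is a finite-dimensional $G'\subset\R$ containing $G$, of dimension at least $1/\ep$, such that $\|\sigma|_G-\tau|_G\|<\ep$ for every tracial state $\sigma$ on $G'$.
\end{lem}
\begin{proof}
Take one minimal projection $p_j$ from each summand of $G$. The vector $(\tau(p_j))_j$ can be written as a finite sum $\sum_l\mu_l(n_{l,j})_j$, where $\mu_l>0$ and each $(n_{l,j})_j$ is a vector of large positive integers that is nearly proportional to it. Split $p_j$ into projections, of which $n_{l,j}$ have trace $\mu_l$ for each $l$, and transport this splitting by the matrix units of $G$. For each $l$, complete the resulting projections of trace $\mu_l$ to a system of matrix units compatible with those of $G$. Let $G'$ be the direct sum of these matrix algebras.
\end{proof}

The following proposition supplies the connecting maps.

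\begin{pro}\label{pro:step}
Let $T$ be a block, let $H\subset T$ and $\Gamma_0\subset\Gamma$ be finite, and let $x\in\R$ and $\ep>0$. There are a block $T'$ and a homomorphism $\theta:T\to T'$, unital in the unital case, such that for $a,b\in H$ and $g\in\Gamma_0$: \ \\
(i) $\|\beta_g(\theta(a))-\theta(b)\|<\|\beta_g(a)-b\|+\ep$, \ \\
(ii) $\|\ev(\theta(a))-\ev(a)\|_2<\ep$, \ \\
(iii) $|\sigma(\theta(a))-\tau(\ev(a))|<\ep$ for every tracial state $\sigma$ on $T'$. \ \\
In addition, we can arrange either one of the following: \ \\
(iv) $\dist(\beta_g(\theta(a)),T')<\ep$ for $a\in H$, $g\in\Gamma_0$, and $\|\ev(y)-x\|_2<\ep$ for some $y\in T'$, \ \\
(v) $\|\ev(\theta(a))\|>\|a\|-\ep$ for $a\in H$.
\end{pro}
\begin{proof}
Write $T=T(F,S)$. The algebra $\mathcal{T}$ is the inductive limit of the $T(D,\Gamma)$, where $D$ runs over the separable unital invariant subalgebras of $\R$. Choose such a $D$, containing $F$ and $x$, for which the finitely many norms $\|\beta_g(a)-b\|$ computed in $T(D,\Gamma)$ exceed those in $\mathcal{T}$ by less than $\ep$.

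Step 1. We choose a lifting pair $(\varphi,z)$ for $D$ and finite-dimensional $G_n\subset\R$ such that $\prod_\omega G_n$ contains $\varphi(F)$ and all $\delta_g(z)$.

To arrange (iv), take them from Theorem \ref{thm:lifting}. To arrange (v), apply Lemma \ref{lem:full} to the minimal central projections of $F$, complete the resulting $k$ to an equivariant cutting system by Lemma \ref{lem:fresh}, and put $\varphi(d):=kd$ and $z:=w_\iota$. In this case the $G_n$ exist by Lemma \ref{lem:fd} and a diagonal argument.

Put $k:=\varphi(1)$. Put $z_g:=\delta_g(z)$ in the unital case and $z_g:=\delta_g(z)k^{1/2}$ in the nonunital case. Then $(\varphi,(z_g)_g)$ satisfies \eqref{eq:rel}. It therefore defines a homomorphism $\rho:T(D,\Gamma)\to Q$, and $\varrho\circ\rho=\ev$.

Step 2. Let $\Psi:Q\to\prod_\omega\mathcal{T}$ be the order zero map induced by $\psi$. In the unital case, extend $\hat{\Psi}$ unitally to the continuous functions $[0,1]\to Q$ that are scalar at $0$. By \eqref{eq:rel},
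\begin{equation}\label{eq:V}
\hat{\Psi}(f)v_g=\Psi(f(1))v_g,\qquad v_g^*\hat{\Psi}(f)v_h=[g=h]\,\tau(f(1))\hat{\Psi}(\chi).
\end{equation}
In particular, $\hat{\Psi}(f)v_g=0$ if $f(1)\in J$.

Define $\zeta(t)\in C^*(1,k)_+$ for $0<t<1$ by
$$
\chi(t)\zeta(t)^2=\chi(f_1(t)k)-f_2(t)\chi(k).
$$
The right side is $\chi(4t^2k)$ for $t\leq1/2$ and $2(1-t)\chi(k)$ for $t\geq1/2$. So $\zeta$ is well defined and extends continuously to $[0,1]$, with $\zeta(0)=1$ in the unital case and $\zeta(0)=0$ in the nonunital case. Put
$$
\psi'(d):=\hat{\Psi}(f_1\otimes\varphi(d)),\qquad v'_g:=\hat{\Psi}(f_2^{1/2}\otimes z_g)+v_g\hat{\Psi}(\zeta).
$$
We check \eqref{eq:rel} for these elements. The identity $\psi'(1)v'_g=v'_g$ follows from $f_1f_2^{1/2}=f_2^{1/2}$, $kz_g=z_g$ and $1-k\in J$. The cross terms in $(v'_g)^*\psi'(d)v'_h$ vanish because $z_g\in J$. By \eqref{eq:V}, the other two terms add up to
$$
[g=h]\,\tau(d)\hat{\Psi}\big(f_2\otimes\chi(k)+\chi\zeta^2\big)=[g=h]\,\tau(d)\chi(\psi'(1)).
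$$
We obtain a homomorphism $\Theta:T(D,\Gamma)\to\prod_\omega\mathcal{T}$. It is equivariant because $k$ is $\delta$-fixed. Its composition with $\ev$, applied in each coordinate, is $\rho$.

Step 3. Choose $G'_n\supset G_n$ by Lemma \ref{lem:enlarge} with tolerance $1/n$, and finite sets $S_n\nearrow\Gamma$. Put $T_n:=T(G'_n,S_n)$. The formulas of Step 2 also define a homomorphism
$$
\Theta_0:T\to\textstyle\prod_\omega T_n,
$$
which agrees with $\Theta$ after the canonical maps are applied. One-dimensional NCCW complexes are semiprojective \cite{ELP}. So $\Theta_0$ is induced by homomorphisms $\theta_n:T\to T_n$, which are unital for $\omega$-almost every $n$ in the unital case. We show that $\theta_n$ has the required properties for $\omega$-almost every $n$.

Property (i) follows from the equivariance of $\Theta$ and the choice of $D$. Property (ii) follows from $\varrho\circ\rho=\ev$.

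For (iii), let $\sigma_n$ be arbitrary tracial states on $T_n$. Let $\sigma$ be their limit on $\prod_\omega T_n$, with GNS representation $\pi_\sigma$. Here we write $\Psi$ for the order zero map $\prod_\omega G'_n\to\prod_\omega T_n$. By Lemma \ref{lem:block}(3), the tracial functional
$$
G'_n\ni d\mapsto\sigma_n\big(1_{\{1\}}(\psi(1))\psi(d)\big)
$$
has norm tending to $1$. It follows that $\pi_\sigma(\Psi(1))=1$ and $\pi_\sigma(v_g)=0$, and, by the choice of $G'_n$, that $\sigma\circ\Psi=\tau$ on $\prod_\omega G_n$. Hence $\pi_\sigma\circ\Psi$ is a homomorphism, and $\pi_\sigma\circ\Theta_0=\pi_\sigma\circ\Psi\circ\rho$ on the generators of $T$. Thus $\sigma\circ\Theta_0=\tau\circ\ev$. Since the $\sigma_n$ were arbitrary, (iii) holds for $\omega$-almost every $n$.

With the first choice in Step 1, all of $\varphi(D)$ lies in $\prod_\omega G_n$. So $\Theta_0$ is defined on the whole of $T(D,\Gamma)$. Representatives of $\Theta_0(\beta_g(a))$ and $\Theta_0(\psi(x))$ then give (iv).

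With the second choice, $\rho(\hat{\psi}(f\otimes p))=f(k)p\neq0$ for $f$ and $p$ as in Lemma \ref{lem:block}(2). So $\rho$ is isometric on $T$, which gives (v).
\end{proof}

\section{Model actions}\label{sec:mod}

\begin{thm}\label{thm:main}
Let $\delta$ be an outer action of a countable discrete group $\Gamma$ on $\R$. Then $\R$ has weakly dense $\delta$-invariant C$^*$-subalgebras isomorphic to $\W$ and to $\Z$.
\end{thm}
\begin{proof}
Step 1. Fix finite sets $\Gamma_n\nearrow\Gamma$ and a sequence $(x_n)_n$ in $\R$ whose terms of odd index are $\|\cdot\|_2$-dense. Starting from any block $T_1$, we construct homomorphisms of blocks $\theta_n:T_n\to T_{n+1}$ by applying Proposition \ref{pro:step} to $T_n$, a finite set $H_n\subset T_n$, $\Gamma_n$, $x_n$ and a tolerance $\ep_n$. We arrange (iv) for odd $n$ and (v) for even $n$. Write $\theta_{m,n}:T_n\to T_m$ for the compositions. The data are chosen as follows.
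\begin{itemize}
\item We have $\theta_n(H_n)\subset H_{n+1}$, and $\bigcup_{m\geq n}\theta_{m,n}^{-1}(H_m)$ is dense in $T_n$ for each $n$.
\item For odd $n$, the set $H_{n+1}$ contains elements of $T_{n+1}$ witnessing (iv).
\item We have $\ep_{n+1}<\ep_n/2$.
\item For even $n$, the number $\ep_{n+1}$ is so small that, for $a\in H_n$, every $y\in\R$ with $\|y-\ev(\theta_n(a))\|_2\leq2\ep_{n+1}$ satisfies $\|y\|>\|a\|-\ep_n$.
\end{itemize}
The last condition can be met by (v), because closed norm balls of $\R$ are $\|\cdot\|_2$-closed.

Let $A:=\varinjlim(T_n,\theta_n)$. We use the same letter for an element of $T_n$ and its image in $A$. By (ii), the limit
$$
\Phi(a):=\lim_{m\to\infty}\ev(\theta_{m,n}(a))\qquad(a\in T_n)
$$
exists in $\|\cdot\|_2$, first on a dense set and then for all $a$. It defines a homomorphism $\Phi:A\to\R$ with $\|\Phi(a)-\ev(a)\|_2\leq2\ep_n$ for $a\in H_n$.

Step 2. The last condition in Step 1 shows that $\Phi$ is isometric. The second part of (iv) shows that $\Phi(A)$ is weakly dense.

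Let $n$ be odd, $a\in H_n$ and $g\in\Gamma_n$. By (iv), there is $b\in H_{n+1}$ with $\|\beta_g(\theta_n(a))-b\|<\ep_n$. By (i),
$$
\|\beta_g(\theta_{m,n}(a))-\theta_{m,n+1}(b)\|<2\ep_n\qquad(m>n).
$$
Applying $\ev$ and letting $m\to\infty$, we get $\|\delta_g(\Phi(a))-\Phi(b)\|\leq2\ep_n$. Hence $\Phi(A)$ is $\delta$-invariant.

Step 3. It remains to identify $A$. Put $\tau_A:=\tau\circ\Phi$, a faithful tracial state. By (ii), (iii) and density,
\begin{equation}\label{eq:trace}
\lim_{m\to\infty}\sup_\sigma|\sigma(\theta_{m,n}(a))-\tau_A(a)|=0\qquad(a\in T_n),
\end{equation}
where $\sigma$ runs over the tracial states of $T_m$.

A nonzero ideal of $A$ contains the nonzero image of a positive element $a$ of some $T_n$. Since $\tau_A(a)>0$, \eqref{eq:trace} shows that, for large $m$, no tracial state of $T_m$ vanishes on $\theta_{m,n}(a)$. All irreducible representations of $T_m$ are finite-dimensional, so $\theta_{m,n}(a)$ is full in $T_m$. Therefore $A$ is simple.

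Let $\sigma$ be a densely defined lower semicontinuous trace on $A$. Its pull-back $\sigma_m$ to $T_m$ is finite on the Pedersen ideal, and hence bounded by Lemma \ref{lem:block}(3). Fix a positive $a$ in the Pedersen ideal of some $T_n$ with $\tau_A(a)>0$. By \eqref{eq:trace}, $\|\sigma_m\|$ converges to $c:=\sigma(a)/\tau_A(a)<\infty$. Lower semicontinuity shows that $\sigma$ is bounded, and \eqref{eq:trace} then gives $\sigma=c\tau_A$. Therefore $A$ is monotracial.

By Lemma \ref{lem:block}(1), $K_0(A)=\mathbb{Z}[1_A]$ in the unital case and $K_0(A)=0$ in the nonunital case. Since $A$ is infinite-dimensional, Theorem \ref{thm:robert} gives $A\cong\Z$ and $A\cong\W$ respectively.
\end{proof}

Put $\alpha_g:=\Phi^{-1}\circ\delta_g\circ\Phi$. The map $\Phi$ preserves the trace and has weakly dense range, so it extends to a conjugacy between $\tilde{\alpha}$ and $\delta$. This completes the proof of Theorem A.

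\begin{cor}\label{cor:range}
An outer action $\delta$ of a countable discrete group on $\R$ is cocycle conjugate to $\tilde{\alpha}$ for some $\W$-absorbing action $\alpha$ on $\W$ if and only if it is cocycle conjugate to $\delta\otimes\id_{\R}$. In this case, every simple separable nuclear monotracial $\Z$-stable C$^*$-algebra $B$ has an action $\alpha$ such that $\tilde{\alpha}$ is cocycle conjugate to $\delta$.
\end{cor}
\begin{proof}
Since $\W\otimes\W\cong\W$, a $\W$-absorbing action $\alpha$ is cocycle conjugate to $\alpha\otimes\id_{\W}$. So $\tilde{\alpha}$ is cocycle conjugate to $\tilde{\alpha}\otimes\id_{\R}$.

Conversely, let $\gamma$ be an action on $\Z$ with $\tilde{\gamma}$ conjugate to $\delta$. The tracial weak closure of $B$ is $\R$ by \cite{C3}. Hence the action $\gamma\otimes\id_B$ on $\Z\otimes B\cong B$ extends to an action conjugate to $\delta\otimes\id_{\R}$. For $B=\W$ this action is $\W$-absorbing.
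\end{proof}

For torsion-free amenable groups, the cocycle perturbations of a single action on $\Z$ already give all models. This may be compared with Ormes' refinement \cite{Or} of the Jewett-Krieger theorem within a prescribed orbit equivalence class.

\begin{cor}
Let $\Gamma$ be a countable torsion-free amenable group, and let $\gamma$ be the Bernoulli shift on $\Z^{\otimes\Gamma}\cong\Z$. Every outer action of $\Gamma$ on $\R$ is conjugate to the weak extension of a cocycle perturbation of $\gamma$.
\end{cor}
\begin{proof}
By \cite[Corollary C]{Ga}, any two actions of $\Gamma$ on $\Z$ with outer weak extensions are cocycle conjugate. Apply this to $\gamma$ and the action given by Theorem A.
\end{proof}

\begin{rem}
Outerness was used only in Lemma \ref{lem:bernoulli}. We do not know whether Theorem A holds for all actions, nor whether the CAR algebra can replace $\Z$ in it. The theorem concerns existence, and we make no claim that the models are unique.
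\end{rem}

\end{document}
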